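\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,array}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\eirr}{e_{\mathrm{irr}}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hall}{Hall's conjecture}

\begin{document}

\title{Root separation for irreducible quartic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 11C08, 11J04, 11J82}

\begin{abstract}
How close two roots of an integer polynomial can be, in terms of its height $H$, is understood in degrees two and three. Here we treat degree four. Using units in $\Q(\sqrt2)$, we construct infinitely many irreducible quartic polynomials with two real roots at distance $\ll H^{-5/2}$. The best exponent previously known for irreducible quartics was $13/6$, and any exponent larger than $5/2$ would contradict Hall's conjecture. Subject to that conjecture, this determines the root separation exponent in degree four. We also give an application to the classifications of Mahler and Koksma, and a $p$-adic version of the construction.
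\end{abstract}

\maketitle

\section{Introduction}

Let $P\in\Z[X]$ be a polynomial of degree $d\ge2$ without repeated roots. Write $H(P)$ for the largest absolute value of its coefficients, and $\sep(P)$ for the smallest distance between two of its complex roots. Mahler \cite{Mahl1964} proved that
\begin{equation}\label{eqn.Mahler}
\sep(P)\gg_d H(P)^{-(d-1)}.
\end{equation}
The \textit{root separation problem} asks for the best exponent in this inequality, that is, for the value of
\[e(d)=\limsup_{H(P)\to\infty}\frac{-\log\sep(P)}{\log H(P)}.\]
If $P$ is restricted to irreducible polynomials then we obtain a second exponent $\eirr(d)$, which measures how close an algebraic number of degree $d$ can be to one of its conjugates. Clearly $\eirr(d)\le e(d)\le d-1$.

This paper is about $d=4$, the first degree in which these exponents are not known. We will prove unconditionally that $\eirr(4)\ge5/2$. A standard conjecture on differences of squares and cubes implies that both exponents are equal to this value.

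\subsection{Known results}
It is elementary that $e(2)=\eirr(2)=1$, and Evertse \cite{Ever2004} and Sch\"onhage \cite{Scho2006} proved that $e(3)=\eirr(3)=2$. In higher degrees, constructions of irreducible polynomials with close roots were given by Bugeaud and Mignotte \cite{BugeMign2004,BugeMign2010}, by Beresnevich, Bernik, and G\"otze \cite{BereBernGotz2010}, and by Bugeaud and Dujella \cite{BugeDuje2011}. The last of these shows that
\[\eirr(d)\ge\frac d2+\frac{d-2}{4(d-1)}\quad\text{for}\quad d\ge4.\]
For $d=4$ this is $13/6$, which to our knowledge has not been improved.

Reducible polynomials allow more freedom, since the two close roots can be taken from different factors. Bugeaud and Dujella \cite{BugeDuje2014} used this to prove that $e(d)\ge(2d-1)/3$. More recently Badziahin \cite{Badz2025} has constructed cubic irrationals lying very close to rational numbers, and these also give reducible quartics with close roots (see \cite[Section 4]{Dist2026} for a discussion). Such constructions say nothing about $\eirr(4)$, which is our subject.

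\subsection{Quartic polynomials}
Our main result is the following.

\begin{theorem}\label{thm.Main}
There is a constant $c>0$ for which infinitely many irreducible quartic polynomials $P\in\Z[X]$ have two real roots $\alpha$ and $\alpha'$ satisfying
\[0<|\alpha-\alpha'|\le c\,H(P)^{-5/2}.\]
In particular, $\eirr(4)\ge5/2$.
\end{theorem}

To explain why $5/2$ should be the end of the road, we recall the usual modern form of a conjecture of Hall \cite{Hall1971}. It is a consequence of the $abc$ conjecture.

\begin{hall}
For every $\eta>0$, all integers $x$ and $y$ with $x^3\ne y^2$ satisfy $|x^3-y^2|\gg_\eta|x|^{1/2-\eta}$.
\end{hall}

\begin{theorem}\label{thm.Hall}
If Hall's conjecture is true then $\eirr(4)=e(4)=5/2$.
\end{theorem}

A link between root separation and Hall's conjecture was found by Bugeaud and Mignotte \cite{BugeMign2010}, for monic cubics. The upper bound in Theorem \ref{thm.Hall} is a short deduction of the same kind, and we do not claim it as new. We stress that it is conditional. We do not improve the unconditional bound $e(4)\le3$. Table \ref{tab.Summary} records the resulting picture.

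\renewcommand{\arraystretch}{1.4}
\begin{table}[h]
\caption{Bounds for $\eirr(d)$ in small degrees.}\label{tab.Summary}
\begin{tabular}{c|c|c}
$d$ & lower bound & upper bound\\ \hline
$2$ & $1$ & $1$ (Mahler)\\ \hline
$3$ & $2$ (Evertse, Sch\"onhage) & $2$ (Mahler)\\ \hline
$4$ & $13/6$ (Bugeaud, Dujella) & $3$ (Mahler)\\
 & $5/2$ (Theorem \ref{thm.Main}) & $5/2$ (assuming Hall's conjecture)
\end{tabular}
\end{table}

The proof of Theorem \ref{thm.Hall} shows that the invariants of the polynomials in Theorem \ref{thm.Main} must give solutions of $0<|x^3-y^2|\ll|x|^{1/2}$. Danilov \cite{Dani1982} found infinitely many such solutions by means of a Pell equation, and Elkies \cite{Elki2000} related them to elliptic curves with an isogeny of degree $5$. By the classical theory of $2$-descent \cite{BircSwin1963,Crem2001}, quartics with given invariants correspond to $2$-coverings of an elliptic curve, and the trivial covering yields only quartics with a rational root. There are therefore two things to do. We need a family of non-trivial coverings, and we need an integral model of each in which the smallness of the discriminant is due to a single pair of roots, with no loss in the height. We found the family below by descent on curves with a $5$-isogeny, after a cubic change of the parameter. The proofs are direct and do not rely on this background.

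\subsection{Further consequences}
For $\xi\in\R$, Mahler's exponent $w_4(\xi)$ is the supremum of all $w$ for which $0<|P(\xi)|\le H(P)^{-w}$ has infinitely many solutions $P\in\Z[X]$ of degree at most $4$. Koksma's exponent $w_4^*(\xi)$ is the supremum of all $w$ for which $0<|\xi-\beta|\le H(\beta)^{-w-1}$ has infinitely many algebraic solutions $\beta$ of degree at most $4$. When they are finite, the difference $w_4(\xi)-w_4^*(\xi)$ lies in $[0,3]$ (see \cite[Chapter 3]{Buge2004}), and it was shown in \cite{BugeDuje2011} that it can be arbitrarily close to $13/6$. The principle that close conjugates force the two exponents apart is well known (see \cite[Chapter 7]{Buge2004}), and with our polynomials it gives the next result.

\begin{theorem}\label{thm.Koksma}
For every $\eta>0$ there is a real number $\xi$ with $w_4^*(\xi)<\infty$ and
\[w_4(\xi)-w_4^*(\xi)>\frac52-\eta.\]
\end{theorem}

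Finally, let $\sep_p(P)$ be the smallest $p$-adic distance between two roots of $P$ in $\overline{\Q}_p$, where $|p|_p=1/p$.

\begin{theorem}\label{thm.padic}
For every prime $p\equiv\pm1\pmod 8$ there are infinitely many irreducible quartic polynomials $P\in\Z[X]$ with $\sep_p(P)\ll_pH(P)^{-5/2}$.
\end{theorem}

The rest of the paper is arranged as follows. Section \ref{sec.Notation} fixes notation and recalls the classical facts that we need. Section \ref{sec.Family} contains the construction, which is carried out over a ring of Laurent polynomials. Theorems \ref{thm.Main} and \ref{thm.padic} are obtained from it by specialization in Section \ref{sec.Main}, and Theorems \ref{thm.Hall} and \ref{thm.Koksma} are proved in Sections \ref{sec.Hall} and \ref{sec.Koksma}.

\section{Notation and preliminary results}\label{sec.Notation}

\noindent\textbf{Notation:} The symbols $\ll$, $\gg$, and $\asymp$ have their usual meanings. The height $H(\beta)$ of an algebraic number is the height of its minimal polynomial over $\Z$. Throughout the paper
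\[K=\Q(\sqrt2)\subseteq\R,\qquad\ve=\sqrt2+1,\qquad\text{and}\qquad\vp=\ve^{-1}=\sqrt2-1.\]

\subsection{Roots of quartics}
Suppose that $aY^4+bY^3+cY^2+dY+e$ is a quartic over a field of characteristic zero, with roots $y_1,\ldots,y_4$. Its discriminant is
\begin{equation}\label{eqn.Disc}
\Delta=a^6\prod_{i<j}(y_i-y_j)^2.
\end{equation}
The following classical formulas can be checked by writing the coefficients as symmetric functions of the roots. First,
\begin{equation}\label{eqn.Semi}
b^3-4abc+8a^2d=-a^3(y_1+y_2-y_3-y_4)\left((y_1-y_2)^2-(y_3-y_4)^2\right).
\end{equation}
Second, the invariants
\[I=12ae-3bd+c^2\quad\text{and}\quad J=72ace+9bcd-27ad^2-27b^2e-2c^3\]
satisfy $4I^3-J^2=27\Delta$. Third, the numbers
\[\theta_1=a(y_1-y_2)(y_3-y_4),\quad\theta_2=a(y_1-y_3)(y_4-y_2),\quad\theta_3=a(y_1-y_4)(y_2-y_3)\]
satisfy
\begin{equation}\label{eqn.Theta}
\theta_1+\theta_2+\theta_3=0,\qquad\theta_1^2+\theta_2^2+\theta_3^2=2I,\qquad(\theta_1\theta_2\theta_3)^2=\Delta.
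\end{equation}

In Section \ref{sec.Koksma} we will also use Liouville's inequality \cite[Appendix A]{Buge2004}, in the form
\begin{equation}\label{eqn.Liouville}
|\beta-\gamma|\gg H(\beta)^{-4}H(\gamma)^{-4}
\end{equation}
for distinct algebraic numbers $\beta$ and $\gamma$ of degree at most $4$.

\subsection{Laurent polynomials}
Let $u$ be an indeterminate, and let $g\mapsto\overline g$ be the involution of $K[u,u^{-1}]$ which sends $\sqrt2$ to $-\sqrt2$ and $u$ to $u^{-1}$. Thus $\overline\ve=-\vp$ and $\overline\vp=-\ve$. We write $\cR$ for the $\Q$-algebra of elements fixed by the involution, and we set $\Tr(g)=g+\overline g\in\cR$.

Two properties of $\cR$ are immediate. If $g\in\cR$ has degree at most $m$, then it involves only the powers $u^j$ with $|j|\le m$. Also, if $v\in K$ has norm $1$ then $\overline g(v)$ is the conjugate of $g(v)$, so that $g(v)\in\Q$ for all $g\in\cR$.

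We regard $\cR$ as a subring of the field of Puiseux series in $u^{-1}$ with complex coefficients, which is algebraically closed. For such a series, $\deg g$ is the largest exponent of $u$ which occurs. We write $O(u^m)$ for a series of degree at most $m$, and $g\sim h$ if $g$ and $h$ have the same leading term.

\section{Analysis of a family of quartics}\label{sec.Family}

Define five polynomials in $\Z[\sqrt2][u]$ by
\begin{gather*}
g_0=\vp u^4-u^2,\qquad g_1=\vp u^5-u,\qquad g_2=2\vp u^6+3u^4+3\vp u^2,\\
g_3=u^5+2\sqrt2\,u^3+\vp u,\qquad g_4=\ve u^4+(5+2\sqrt2)u^2.
\end{gather*}
Put $A_i=g_i-\overline{g_i}$, and let
\begin{equation}\label{eqn.F}
F(Y)=\frac1{2\sqrt2}\left(A_0Y^4+4A_1Y^3+2A_2Y^2+4A_3Y+A_4\right)\in\cR[Y].
\end{equation}
We will show that the roots of $F$ form two close pairs. We will then use a few steps of a continued fraction algorithm to pull one pair apart, which pushes the other pair further together. The starting point is a pair of identities in which almost all terms cancel.

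\begin{lemma}\label{lem.Ident}
With $h=4u^3+(3+9\sqrt2)u$, we have that
\begin{align}
2A_1^3-A_0A_1A_2+A_0^2A_3&=-16(u-u^{-1}),\label{eqn.Id1}\\
2A_3^3-A_2A_3A_4+A_1A_4^2&=16(h-\overline h).\label{eqn.Id2}
\end{align}
\end{lemma}

\begin{proof}
Put $M=2A_1^2-A_0A_2$ and $N=2A_3^2-A_2A_4$. Multiplying out gives
\begin{align*}
M&=\Tr\left(-\vp u^8+2\vp u^6+5\vp u^4-6u^2\right),\\
A_0^2&=\Tr\left(\vp^2u^8-2\vp u^6+u^4+2\vp u^2\right),\\
N&=\Tr\left(-\ve u^8-(6+2\sqrt2)u^6+(5+\sqrt2)u^4+(22+4\sqrt2)u^2\right)-16,\\
A_4^2&=\Tr\left(\ve^2u^8+(18+14\sqrt2)u^6+(33+20\sqrt2)u^4-(2+6\sqrt2)u^2\right)-32.
\end{align*}
The left hand sides of \eqref{eqn.Id1} and \eqref{eqn.Id2} are $A_1M+A_3A_0^2$ and $A_3N+A_1A_4^2$. They are odd functions of $u$ and they change sign under the involution, so it suffices to find the coefficients of the positive odd powers of $u$. These are as follows.
\[\begin{array}{c|cc|cc}
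 & A_1M & A_3A_0^2 & A_3N & A_1A_4^2\\ \hline
u^{13} & -\vp^2 & \vp^2 & -\ve & \ve\\
u^{11} & 2\vp^2 & -2\vp^2 & -10-4\sqrt2 & 10+4\sqrt2\\
u^9 & 14-9\sqrt2 & -14+9\sqrt2 & -4-11\sqrt2 & 4+11\sqrt2\\
u^7 & -9\vp & 9\vp & 25+8\sqrt2 & -25-8\sqrt2\\
u^5 & -3\vp & 3\vp & -17+38\sqrt2 & 17-38\sqrt2\\
u^3 & 6-\sqrt2 & -6+\sqrt2 & 8-23\sqrt2 & 56+23\sqrt2\\
u & -9 & -7 & 45+65\sqrt2 & 3+79\sqrt2
\end{array}\]
Adding the columns in pairs proves the lemma.
\end{proof}

\begin{lemma}\label{lem.Pairs}
The roots of $F$ can be labeled so that
\begin{equation}\label{eqn.Leading}
y_1\sim y_2\sim-2u,\qquad y_3\sim y_4\sim-\frac{\ve}{2u},
\end{equation}
and then
\begin{equation}\label{eqn.Gaps}
(y_1-y_2)^2\sim-128\ve^3u^{-12},\qquad(y_3-y_4)^2\sim32\ve^2u^{-14}.
\end{equation}
The discriminant of $F$ has degree $6$ and negative leading coefficient.
\end{lemma}

\begin{proof}
Up to terms whose coefficients have negative degree, the polynomials $2\sqrt2\,u^{-8}F(uY)$ and $2\sqrt2\,u^{-4}F(Y/u)$ are equal to
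\[\vp Y^2(Y+2)^2\qquad\text{and}\qquad4\vp(Y+\ve/2)^2,\]
respectively. This proves \eqref{eqn.Leading}.

Write $\delta_1=(y_1-y_2)^2$ and $\delta_2=(y_3-y_4)^2$. For the quartic $2\sqrt2F$, the left hand side of \eqref{eqn.Semi} is $32$ times that of \eqref{eqn.Id1}. Hence $-512u\sim4\vp^3u^{13}(\delta_1-\delta_2)$, or
\begin{equation}\label{eqn.Rel1}
\delta_1-\delta_2\sim-128\ve^3u^{-12}.
\end{equation}
The same formula for the reversed quartic, whose roots are the $1/y_i$, combines with \eqref{eqn.Id2} to give
\[2048u^3\sim4\ve^2u^{13}\left(\frac{\delta_2}{(y_3y_4)^2}-\frac{\delta_1}{(y_1y_2)^2}\right).\]
Since $(y_3y_4)^2\sim\ve^4u^{-4}/16$, this says that
\begin{equation}\label{eqn.Rel2}
\delta_2-\kappa\delta_1\sim32\ve^2u^{-14},\qquad\text{where}\quad\kappa=\left(\frac{y_3y_4}{y_1y_2}\right)^2=O(u^{-8}).
\end{equation}
Adding \eqref{eqn.Rel1} and \eqref{eqn.Rel2} gives the first part of \eqref{eqn.Gaps}, and the second part then follows from \eqref{eqn.Rel2}. By \eqref{eqn.Disc}, the leading term of $\disc F$ is a negative multiple of $u^{24-12-14+8}=u^6$.
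\end{proof}

Next we locate the first pair, to an accuracy equal to the distance between its two members.

\begin{lemma}\label{lem.Center}
For $i=1,2$ we have that
\[-2y_i-4\Tr(u)=c_1u^{-1}+d_1u^{-3}+f_1u^{-5}+O(u^{-6}),\]
where
\[c_1=3\sqrt2-1,\qquad d_1=\frac{25+14\sqrt2}{4},\qquad f_1=\frac{139+113\sqrt2}{8}.\]
\end{lemma}

\begin{proof}
Let $s=(y_1+y_2)/2$ and $t=(y_3+y_4)/2$. By Lemma \ref{lem.Pairs}, both $y_1y_2/s^2$ and $y_3y_4/t^2$ are $1+O(u^{-12})$. The formulas for the sum of the roots of $F$, and for the sum of their reciprocals, therefore give
\begin{equation}\label{eqn.Sums}
s+t=-\frac{2A_1}{A_0}\qquad\text{and}\qquad\frac1s+\frac1t=-\frac{2A_3}{A_4}+O(u^{-11}).
\end{equation}
By long division,
\begin{align*}
A_1/A_0&=u+\ve u^{-1}+\sqrt2\,\ve u^{-3}+\sqrt2\,\ve^2u^{-5}+O(u^{-7}),\\
A_3/A_4&=\vp u-\vp^2u^{-1}+3\sqrt2\,\vp^2u^{-3}+O(u^{-5}).
\end{align*}
Since $1/s=O(u^{-1})$, the second equation in \eqref{eqn.Sums} shows that $t=-\frac12\ve u^{-1}+O(u^{-3})$. The first then gives $s=-2u-\frac32\ve u^{-1}+O(u^{-3})$. Returning to the second equation, we obtain
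\[\frac1t=-2\vp u+\left(2\vp^2+\frac12\right)u^{-1}-\left(6\sqrt2\,\vp^2+\frac{3\ve}8\right)u^{-3}+O(u^{-5}),\]
and so
\[t=-\frac\ve2u^{-1}-\frac{7+2\sqrt2}{8}u^{-3}+\frac{11+17\sqrt2}{16}u^{-5}+O(u^{-7}).\]
The lemma follows, because $-2s=4A_1/A_0+2t$ and $y_i=s+O(u^{-6})$.
\end{proof}

We now change variables. By an \textit{elementary move} on a quartic in $\cR[X]$ we mean one of the following two operations.
\begin{itemize}
\item[(i)] Replace each root $z$ by $rz+g$, where $r\in\Q^\times$ and $g\in\cR$, and keep the leading coefficient.
\item[(ii)] Reverse the order of the coefficients. This replaces each root by its reciprocal, and multiplies the leading coefficient by the product of the roots.
\end{itemize}
Both moves keep the coefficients in $\cR$, and multiply the discriminant by a positive rational number.

\begin{lemma}\label{lem.Model}
A finite sequence of elementary moves takes $F$ to a quartic $G\in\cR[X]$ with the following properties.
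\begin{itemize}
\item[(a)] The coefficients of $G$ involve only the powers $u^j$ with $|j|\le6$.
\item[(b)] The coefficient of $u^6$ in $G$ is $X^2Q(X)$, where $Q$ is a real quadratic polynomial with non-real roots.
\item[(c)] The discriminant of $G$ has degree $6$ and negative leading coefficient.
\end{itemize}
\end{lemma}

\begin{proof}
We construct quartics $F_1,\ldots,F_4$, and we write $z_{k,1},\ldots,z_{k,4}$ for the roots of $F_k$. One move of type (i) takes $F$ to a quartic $F_1$ with roots $z_{1,i}=-2y_i-4\Tr(u)$. For $k=1,2,3$, we pass from $F_k$ to $F_{k+1}$ by a move of type (ii) followed by a move of type (i), so that
\begin{equation}\label{eqn.Step}
z_{k+1,i}=\frac1{z_{k,i}}-\Tr\left(\frac u{c_k}\right)=\frac1{z_{k,i}}-\frac u{c_k}-\frac1{\overline{c_k}\,u}.
\end{equation}
Here $c_1$ is as in Lemma \ref{lem.Center}, and $c_2,c_3\in K^\times$ are defined below.

First suppose that $i\in\{1,2\}$. From Lemma \ref{lem.Center} and \eqref{eqn.Step} we find that
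\[z_{2,i}=c_2u^{-1}+d_2u^{-3}+O(u^{-4}),\]
with
\[c_2=-\frac{d_1}{c_1^2}-\frac1{\overline{c_1}}=-\frac{711+212\sqrt2}{1156}\qquad\text{and}\qquad d_2=\frac{d_1^2-c_1f_1}{c_1^3}=\frac{92\sqrt2-61}{16c_1^3}.\]
Since $c_2\ne0$ we may take the next step, and it gives
\[z_{3,i}=c_3u^{-1}+O(u^{-2}),\qquad\text{with}\quad c_3=-\frac{d_2}{c_2^2}-\frac1{\overline{c_2}}.\]
Numerically $c_2=-0.874\ldots$, $\overline{c_2}=-0.355\ldots$, and $d_2=0.126\ldots$, so that $c_3>2$. The last step is therefore also defined, and it gives $z_{4,i}=O(1)$. Let $\zeta_i\in\C$ be the constant term of $z_{4,i}$. Each step divides the difference of the two roots by $-z_{k,1}z_{k,2}\sim-c_k^2u^{-2}$, so \eqref{eqn.Gaps} implies that
\begin{equation}\label{eqn.Zeta}
(\zeta_1-\zeta_2)^2=-\frac{512\ve^3}{(c_1c_2c_3)^4}<0.
\end{equation}

Now suppose that $i\in\{3,4\}$. Then $z_{1,i}\sim-4u$, and \eqref{eqn.Step} shows that $z_{k,i}$ has degree $1$ for every $k$. For $k\le3$ the product of the four roots of $F_k$ thus has degree $0$. It follows that the leading coefficient $a$ of $F_4$ has the same degree as that of $F$, namely $4$. In the factorization
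\[F_4(X)=az_{4,3}z_{4,4}\,(X-z_{4,1})(X-z_{4,2})\left(1-\frac X{z_{4,3}}\right)\left(1-\frac X{z_{4,4}}\right),\]
the factor $az_{4,3}z_{4,4}$ has degree $6$. Hence all coefficients of $F_4$ have degree at most $6$, and the coefficient of $u^6$ in $F_4$ is a non-zero multiple of $(X-\zeta_1)(X-\zeta_2)$. This coefficient lies in $K[X]$, so by \eqref{eqn.Zeta} the numbers $\zeta_1$ and $\zeta_2$ are not real. In particular they are not zero.

Set $G(X)=X^4F_4(1/X)$. Then (b) holds, and (a) holds because the coefficients lie in $\cR$ and have degree at most $6$. Property (c) is inherited from Lemma \ref{lem.Pairs}.
\end{proof}

\section{Proofs of Theorems \ref{thm.Main} and \ref{thm.padic}}\label{sec.Main}

After multiplying $G$ by a positive integer, we may assume that its coefficients lie in $\Z[\sqrt2][u,u^{-1}]$. For $v\in K$ of norm $1$, let $F_v$ and $G_v$ be the polynomials with rational coefficients obtained by setting $u=v$. Congruences in $K$ are understood in the localization of $\Z[\sqrt2]$ at the prime above $2$.

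\begin{lemma}\label{lem.Irred}
If $v\in K$ has norm $1$ and $v\equiv1\pmod4$, then $G_v$ has degree $4$ and is irreducible over $\Q$.
\end{lemma}

\begin{proof}
The number $A_i(v)/(2\sqrt2)$ is the coefficient of $\sqrt2$ in $g_i(v)$, and $g_i(v)\equiv g_i(1)\pmod4$. For $i=0,\ldots,4$, the coefficients of $\sqrt2$ in $g_i(1)$ are $1,1,5,3,3$. By \eqref{eqn.F} we have that $F_v(Y)\equiv Y^4+2Y^2+3\pmod 4$, and so
\[F_v(Y+1)\equiv Y^4+2\pmod4.\]
By Eisenstein's criterion, $F_v$ is an irreducible quartic. At $u=v$ each elementary move becomes an invertible linear fractional change of variable over $\Q$, so the same is true of $G_v$.
\end{proof}

\begin{lemma}\label{lem.Special}
Let $|\cdot|$ be an absolute value on $\overline\Q$. If $v\in K$ and $|v|$ is large enough, then the roots of $G_v$ are bounded independently of $v$, and two of them satisfy
\[|\alpha-\alpha'|\asymp|v|^{-15}.\]
For the usual absolute value on $\overline\Q\subseteq\C$, these two roots are real.
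\end{lemma}

\begin{proof}
As $|v|\to\infty$, the polynomial $v^{-6}G_v$ tends to $X^2Q(X)$. By continuity of roots, two roots $\alpha,\alpha'$ of $G_v$ tend to $0$, and the other two tend to the roots of $Q$, which are distinct and non-zero. All differences of roots apart from $\pm(\alpha-\alpha')$ are therefore $\asymp1$. By \eqref{eqn.Disc} and Lemma \ref{lem.Model}(c),
\[|v|^6\asymp|\disc G_v|\asymp|v|^{36}\,|\alpha-\alpha'|^2,\]
as required. In the case of the usual absolute value we also have $\disc G_v<0$, so that $G_v$ has exactly two real roots. These must be $\alpha$ and $\alpha'$, because the roots of $Q$ are not real.
\end{proof}

\noindent\textbf{Real case:} The unit $\ve^4=17+12\sqrt2$ has norm $1$ and is congruent to $1$ modulo $4$. For $m\in\N$ take $v=\ve^{4m}$, and write $T_m=v^6$. The coefficients of $G_v$ lie in $\Q\cap\Z[\sqrt2]=\Z$, and by Lemma \ref{lem.Model}(a) they are $\ll T_m$. Let $P_m$ be the primitive part of $G_v$. By Lemmas \ref{lem.Irred} and \ref{lem.Special}, for large $m$ it is an irreducible quartic with bounded roots, two of which are real numbers $\alpha_m$ and $\alpha_m'$, and
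\begin{equation}\label{eqn.Final}
H(P_m)\ll T_m,\qquad|\alpha_m-\alpha_m'|\asymp T_m^{-5/2}.
\end{equation}
Since these distances tend to $0$, infinitely many of the $P_m$ are distinct. This proves Theorem \ref{thm.Main}.

\medskip
\noindent\textbf{$p$-adic case:} If $p\equiv\pm1\pmod8$ then $p=\pm\pi\overline\pi$, with non-associate primes $\pi$ and $\overline\pi$ of $\Z[\sqrt2]$. Embed $\overline\Q$ in $\overline\Q_p$ in such a way that $|\pi|_p=1/p$. The number $\overline\pi/\pi$ has norm $1$, and its eighth power is congruent to $1$ modulo $4$, because the group $(\Z[\sqrt2]/4)^\times$ has order $8$. For $m\in\N$, put $q=p^{8m}$ and
\[v=(\overline\pi/\pi)^{8m}\ve^{4j},\]
where $j\in\Z$ is chosen so that $1\le v<\ve^4$. Then $v$ has norm $1$, $v\equiv1\pmod4$, and $|v|_p=q$. Both $qv$ and $qv^{-1}$ lie in $\Z[\sqrt2]$, so by Lemma \ref{lem.Model}(a) the polynomial $q^6G_v$ lies in $\Z[X]$ and has height $\ll q^6$. By Lemmas \ref{lem.Irred} and \ref{lem.Special}, its primitive part $P$ is an irreducible quartic with
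\[\sep_p(P)\ll_p q^{-15}\ll H(P)^{-5/2}.\]
Letting $m\to\infty$ proves Theorem \ref{thm.padic}.

\section{Proof of Theorem \ref{thm.Hall}}\label{sec.Hall}

In view of Theorem \ref{thm.Main}, we only need to show that Hall's conjecture implies $e(4)\le5/2$. Let $P\in\Z[X]$ be a quartic of height $H$ without repeated roots. We use the notation of Section \ref{sec.Notation}, with the roots labeled so that $\sep(P)=|y_1-y_2|$. Landau's inequality $|a|\prod_i\max(1,|y_i|)\le\sqrt5H$ gives $|a(y_3-y_4)|\ll H$, and so
\begin{equation}\label{eqn.SepTheta}
\sep(P)\gg|\theta_1|/H.
\end{equation}
We may therefore assume that $|\theta_1|\le1$. By \eqref{eqn.Theta} we have that $\theta_2\theta_3=\theta_1^2-I$, and hence that
\[|\theta_1|\ge\frac{|\Delta|^{1/2}}{|I|+1}.\]
Now $(4I)^3-(4J)^2=432\Delta\ne0$. For $0<\eta<1/2$, Hall's conjecture gives $|\Delta|\gg_\eta(|I|+1)^{1/2-\eta}$. Since $|I|\ll H^2$, we conclude that
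\[|\theta_1|\gg_\eta(|I|+1)^{-3/4-\eta/2}\gg H^{-3/2-\eta}.\]
Together with \eqref{eqn.SepTheta} this shows that $\sep(P)\gg_\eta H^{-5/2-\eta}$, which proves the theorem.

\section{Proof of Theorem \ref{thm.Koksma}}\label{sec.Koksma}

Fix $C\ge5$ and put $w=200C$. Implied constants in this section may depend on $C$. We will obtain $\xi$ as a limit of numbers
\[\gamma_j=\alpha_{m_j}+\frac{b_j}{q_j},\]
where $\alpha_m$ is as in \eqref{eqn.Final}. Write $S_j=T_{m_j}$. To begin, take $m_1$ large, $b_1=0$, and $q_1=1$. Given $\gamma_j$, let $q_{j+1}=\lceil S_j^w\rceil$, let $m_{j+1}$ be the least index with $T_{m_{j+1}}\ge q_{j+1}^C$, and choose $b_{j+1}\in\Z$ so that
\[1\le q_{j+1}(\gamma_{j+1}-\gamma_j)<2.\]
The $T_m$ form a geometric progression, so $S_{j+1}\asymp S_j^{Cw}$. The numbers $\gamma_j$ increase to a limit $\xi$, with
\[\xi-\gamma_j\asymp S_j^{-w}.\]

Let $H_j=H(\gamma_j)$. The number $\gamma_j$ is a root of $q_j^4P_{m_j}(X-b_j/q_j)\in\Z[X]$, and the fractions $b_j/q_j$ are bounded. It also has a conjugate at distance $\asymp S_j^{-5/2}$. These facts, with \eqref{eqn.Mahler}, give
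\begin{equation}\label{eqn.Heights}
S_j^{5/6}\ll H_j\ll q_j^4S_j\ll S_j^{1+4/C}.
\end{equation}
If we define $\omega_j$ by $\xi-\gamma_j=H_j^{-\omega_j-1}$, it follows that $w/2\le\omega_j+1\le2w$ for all large $j$.

Next let $\beta$ be an algebraic number of degree at most $4$ and of large height, which is not one of the $\gamma_j$. Choose $j$ so that $S_j^{w/8}\le H(\beta)<S_{j+1}^{w/8}$. By \eqref{eqn.Liouville} and \eqref{eqn.Heights},
\[|\beta-\gamma_{j+1}|\gg H(\beta)^{-4}S_{j+1}^{-8}\ge S_{j+1}^{-w/2-8}.\]
For large $j$ this shows that $|\beta-\gamma_{j+1}|\ge2(\xi-\gamma_{j+1})$. Since $S_{j+1}\ll H(\beta)^{8C}$, we obtain
\[|\xi-\beta|\gg H(\beta)^{-4}S_{j+1}^{-8}\gg H(\beta)^{-4-64C}.\]
As $4+64C<w/2$, Koksma's exponent is determined by the $\gamma_j$ alone, and
\[w_4^*(\xi)=\limsup_{j\to\infty}\omega_j<\infty.\]

Finally, let $Q_j$ be the minimal polynomial of $\gamma_j$ over $\Z$. For large $j$, the distances from $\xi$ to its four roots are $\asymp H_j^{-\omega_j-1}$, $S_j^{-5/2}$, $1$, and $1$. Using \eqref{eqn.Heights} once more,
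\[0<|Q_j(\xi)|\ll H_j^{-\omega_j}S_j^{-5/2}\ll H_j^{-\omega_j-\frac52\cdot\frac C{C+4}}.\]
Therefore
\[w_4(\xi)\ge w_4^*(\xi)+\frac52\cdot\frac C{C+4},\]
and Theorem \ref{thm.Koksma} follows by taking $C$ large.

\end{document}
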